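\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\def\proof{\noindent{\bf Proof:}\hskip10pt}
\def\proofof#1{\noindent{\bf Proof of #1:}\hskip10pt}
\def\QED{\hfill $\Box$\medskip}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\p{\mathcal{P}}
\def\e{{\rm e}}
\def\d{{\rm d}}
\def\br{{\bf r}}
\def\bs{{\bf s}}
\def\ind#1{{\bf 1}_{\{#1\}}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Non-exchangeable fragmentations of partitions\\
and Ornstein-Uhlenbeck type growth-fragmentations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider fragmentations of $\N$ whose blocks split according to an
arbitrary, not necessarily exchangeable, measure $\br$. The blocks at time
$t$ are said to have weights if their numbers of elements below $n$, divided
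by some deterministic $a_t(n)$, converge in probability to non-trivial
limits. Apart from a lattice case, $a_t$ must then vary regularly. We give a
necessary and sufficient condition on $\br$ for such weights to exist, and
show that they always form a growth-fragmentation of Ornstein-Uhlenbeck type,
with index $\theta\geq0$ and no Gaussian part. Conversely, every
growth-fragmentation of this kind without killing is the process of the
weights of a fragmentation of $\N$, almost surely and at all times. This
includes the pure-jump compensated fragmentations.
\end{abstract}

\section{Introduction}
This work determines which processes of masses can be read off a
fragmentation of the integers once exchangeability is given up.

In the exchangeable case the answer is classical. The blocks have asymptotic
frequencies by Kingman's theorem~\cite{Ki}. Bertoin~\cite{Be1} showed that
these evolve according to an erosion coefficient and a dislocation measure
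$\nu$ on mass-partitions $\bs=(s_1,s_2,\ldots)$, which is subject only to
\begin{equation}\label{first}
\int(1-s_1)\,\nu(\d\bs)<\infty.
\end{equation}

Baur and Bertoin~\cite{BB} found a natural process outside this theory. They
cut the edges of an infinite random recursive tree at independent exponential
times. The clusters form a Markov process of partitions whose generator has
the usual form, but its splitting measure is not exchangeable and
violates~\eqref{first}. All frequencies vanish. Nevertheless, each block at
time $t$ has about $n^{\e^{-t}}$ elements below $n$, and the logarithms of
the prefactors form a branching Ornstein-Uhlenbeck process. These prefactors
are called weights. The proofs rest on exact computations with Yule processes
and P\'olya urns.

Each side of this example belongs to a general theory. Pitman, Rizzolo and
Winkel~\cite{PRW} constructed a partition-valued fragmentation from an
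arbitrary splitting measure $\br$. They obtained scaling limits of its
genealogical trees under~\eqref{first}, and suggested developing more of
fragmentation theory in this generality. On the side of masses,
Bertoin~\cite{Be2} introduced compensated fragmentations, which only require
\begin{equation}\label{second}
\int(1-s_1)^2\,\nu(\d\bs)<\infty.
\end{equation}
Shi~\cite{Shi} extended them to Ornstein-Uhlenbeck (O.U.) type
growth-fragmentations, which have an index $\theta\in\R$ and include the
weights of~\cite{BB}. These processes are built directly from masses, by
truncation and compensation, and no partition appears in their construction.

We shall show that the two theories match. Take any $\br$, and suppose that
the blocks have weights for some normalization. Apart from a lattice case,
this normalization must vary regularly with index $\e^{-\theta t}$ for some
$\theta\geq0$. The weights then form an O.U. type growth-fragmentation
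without Gaussian part; in particular, \eqref{second} is a conclusion and not
an assumption. We also characterize the measures $\br$ for which this
happens. For $\theta>0$, the first block must lose integers below $n$ at a
mean rate equivalent to $\theta n\ln n$, and the empirical frequencies must
converge in $L^2(\br)$ in logarithmic mean. Conversely, every pair
$(\nu,\theta)$ with~\eqref{second}, $\theta\geq0$ and no killing arises in
this way. Thus masses which may grow are represented by blocks which can only
shrink.

The closest earlier limit theorems concern the number of blocks of an
exchangeable coalescent. This is a special case of the size of our first
block, as one sees by following the least elements of the coalescing blocks.
After M\"ohle~\cite{Mo} had treated the Bolthausen-Sznitman coalescent,
M\"ohle and Vetter~\cite{MV} proved convergence in law to an O.U. type
process under a curvature condition on the rates. We use the same
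differential equation as they do to define the normalization. The idea of
studying the process in the coordinate which linearizes this equation comes
from Berestycki, Berestycki and Limic~\cite{BBL}. We further adapt Lorden's
bound on overshoots~\cite{Lo}, and the principle that a limit theorem forces
regular variation is Lamperti's~\cite{La}. In a different regime, Haas and
Miermont~\cite{HM} obtained self-similar limits in law of non-increasing
Markov chains, and Dadoun~\cite{Da} obtained self-similar
growth-fragmentations as limits in law of particle systems that may grow.

Section 2 sets up the framework and states the characterization,
Theorem~\ref{T1}. We prove that its conditions are sufficient in Section 3,
and that they are necessary in Section 4. Section 5 deals with almost sure
convergence and with the converse, Theorem~\ref{T2}.

\section{Fragmentations of partitions and their weights}
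Let $\p$ be the space of partitions $\pi=(\pi_1,\pi_2,\ldots)$ of $\N$, where
blocks are listed by their least elements and the list is completed by empty
blocks if necessary. Put $K(\pi)=\min\pi_2$ and $F_k=\{K\leq k\}$. A
{\it splitting measure} is a measure $\br$ on $\p$ which gives no mass to the
one-block partition and finite mass to each $F_k$. For $B,C\subseteq\N$, let
$B(C)$ be the set of the $j$-th smallest elements of $B$, for $j\in C$.

Let $M^{(1)},M^{(2)},\ldots$ be independent Poisson measures on
$(0,\infty)\times\p$ with intensity $\d s\,\br(\d\pi)$. The fragmentation
$\Pi$ starts from the one-block partition. When $M^{(j)}$ has an atom
$(s,\pi)$ and $j$ is the least element of a block $B$ of $\Pi(s-)$, this
block is replaced by $B(\pi_1),B(\pi_2),\ldots$. The restriction to
$\{1,\ldots,n\}$ involves finitely many atoms in bounded time, so $\Pi$ is
well defined. These are the processes of~\cite{PRW}; their generator has the
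form given in Theorem 1 of~\cite{BB}.

For a block $B$, set $\#_B(n)=\#\{j\in B:j\leq n\}$, extend this function to
$[0,\infty)$ by linear interpolation, and put $|B|_u=\#_B(u)/u$. Both
$\#_B(u)$ and $u-\#_B(u)$ are non-decreasing, $|B|_u$ is a $1$-Lipschitz
function of $\ln u$, and $\#_{B(C)}=\#_C\circ\#_B$. From now on, $n$ may be
real.

We say that $\Pi$ {\it has weights} if for every $t>0$ there is a
deterministic function $a_t(n)\to\infty$ such that the limits in probability
\begin{equation}\label{weights}
X_i(t)=\lim_{n\to\infty}\frac{\#_{\Pi_i(t)}(n)}{a_t(n)}\in[0,\infty),
\qquad i\in\N,
\end{equation}
exist and $X_1(t)>0$ a.s., and if $X_1(t)$ is non-constant for at least one
$t$. The weights are then unique up to a deterministic factor depending on
$t$. We call them {\it regular} if each $a_t$ is regularly varying.

We next recall the growth-fragmentations of~\cite{Be2,Shi}. Let $\mathcal S$
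be the space of non-increasing sequences $\bs$ of non-negative reals with sum
at most $1$. Take $\sigma\geq0$, $c,\theta\in\R$, and a measure $\nu$ on
$\{\bs\in\mathcal S:0<s_1<1\}$ which fulfills~\eqref{second}; the restriction
$s_1>0$ means that there is no killing. For $0<\eta<1/2$, the set
$\mathcal S_\eta=\{s_1\leq1-\eta\}$ has finite mass. The $\eta$-truncated
system starts from one particle of size $1$. At rate
${\bf 1}_{\mathcal S_\eta}(\bs)\nu(\d\bs)$, a particle of size $y$ is
replaced by $ys_1$ and those $ys_i$, $i\geq2$, for which $s_i>\eta$. In
between, the logarithms of the sizes are independent solutions of
$\d Y=-\theta Y\d t+\d\xi$, where $\xi$ is a L\'evy process with
$$\ln\E(\e^{q\xi(1)})=\frac{\sigma^2q^2}2+q\Big(c+\int_{\mathcal S_\eta}(1-s_1)\d\nu\Big)
+\int_{\mathcal S\setminus\mathcal S_\eta}\big(s_1^q-1+q(1-s_1)\big)\d\nu.$$
These systems can be coupled so that they increase as $\eta\downarrow0$. The
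ranked sizes in their union form the O.U. type growth-fragmentation with
characteristics $(\sigma,c,\nu,\theta)$. For $\theta=0$, it is a compensated
fragmentation.

Our conditions involve the functions
$$x_u(\pi)=1-|\pi_1|_u,\qquad b(u)=\int_\p x_u\,\d\br,\qquad\gamma(u)=ub(u).$$
So $\gamma$ is non-decreasing and locally Lipschitz, and
$\gamma(n)=\sum_{j\leq n}\br(j\notin\pi_1)$ at integers. Define $v_t(n)$ by
$$\partial_tv_t(n)=-\gamma(v_t(n)),\qquad v_0(n)=n.$$
The conditions are the following.
\begin{itemize}
\item[(A)] There are measurable functions $p_i:\p\to[0,1]$, with $p_1>0$
$\br$-a.e. and $0<\int(1-p_1)^2\d\br<\infty$, such that for every $i\in\N$,
$$\lim_{n\to\infty}\int_0^1\d s\int_\p\big(|\pi_i|_{v_s(n)}-p_i(\pi)\big)^2\,\br(\d\pi)=0.$$
\item[(B)] There is $\theta\geq0$ such that
$\lim_{n\to\infty}b(v_t(n))/b(n)=\e^{-\theta t}$ for every $t>0$.
\end{itemize}
Under (A) we have $\sum_ip_i\leq1$ a.e. We then write $x=1-p_1$, and
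$\bs(\pi)$ for the decreasing rearrangement of the $p_i(\pi)$.

\begin{theorem}\label{T1}
Let $\br$ be any splitting measure.

\noindent{\rm(i)} If $\Pi$ has weights and $\ln X_1(t)$ is non-lattice for
some $t$, then the weights are regular.

\noindent{\rm(ii)} $\Pi$ has regular weights if and only if {\rm(A)} and
{\rm(B)} hold.

\noindent{\rm(iii)} In that case one can take $a_t=v_t$, which varies
regularly with index $\e^{-\theta t}$. The ranked weights then form the O.U.
type growth-fragmentation with characteristics $(0,c,\nu,\theta)$, where
$\nu$ is the image of $\ind{p_1<1}\br$ under $\pi\mapsto\bs(\pi)$ and
$c=\int(s_1-p_1)\,\d\br$.
\end{theorem}

In particular, neither a Gaussian part nor a negative index can occur. For a
positive index, the differential equation can be eliminated from the
criterion.

\begin{corollary}\label{C1}
Let $\theta>0$. Then $\Pi$ has regular weights, with $a_t$ of index
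$\e^{-\theta t}$, if and only if
$$\sum_{j\leq n}\br(j\notin\pi_1)\sim\theta\,n\ln n$$
and there are functions $p_i:\p\to[0,1]$, with $p_1>0$ a.e. and
$0<\int(1-p_1)^2\d\br<\infty$, such that
$$\lim_{n\to\infty}\frac1{\ln n}\int_1^n\frac{\d u}u\int_\p\big(|\pi_i|_u-p_i\big)^2\d\br=0,
\qquad i\in\N.$$
\end{corollary}

For comparison, the curvature condition of~\cite{MV} asks that
$b(\lambda n)-b(n)\to\theta\ln\lambda$ for all $\lambda>0$, whereas we only
need $b(n)\sim\theta\ln n$.

We close this section with notation for the proofs. Write $M=M^{(1)}$, and
$\widetilde M$ for the compensated measure. Let $N_{s,t}(u)$ be the result of
applying to $u$, in chronological order, the maps $\#_{\pi_1}$ of the atoms
of $M$ in the time interval $(s,t]$. This is a flow of non-decreasing maps
with stationary independent increments, and
$$N_t(n):=N_{0,t}(n)=\#_{\Pi_1(t)}(n).$$
We omit the starting point when it is clear. The process
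$N_t+\int_0^t\gamma(N_s)\d s$ is a martingale. For integers $k\geq0$, put
$$V_k(u)=\int_{K>k}x_u^2\,\d\br,\qquad Q_k(m,n)=\int_m^nV_k(u)\frac{\d u}{\gamma(u)}.$$
We shall often use that $ux_u$, and hence $u^2V_k(u)$, is non-decreasing in
$u$. Both the existence of weights and (A) imply $\br\neq0$, so we may fix
$u_0$ with $\gamma(u_0)>0$ and set
$H(u)=\int_{u_0}^u\d z/\gamma(z\vee u_0)$. Then $H(v_t(n))=H(n)-t$ as long as
$v_t(n)\geq u_0$. If $b$ varies slowly, then
\begin{equation}\label{Hlocal}
\lim_{u\to\infty}b(u)\big(H(\lambda u)-H(u)\big)=\ln\lambda,
\qquad\hbox{locally uniformly in }\lambda>0.
\end{equation}
We use freely the uniform convergence theorem, Potter's bounds and Karamata's
theorem (Theorems 1.2.1, 1.5.6 and 1.5.11 in~\cite{BGT}).

\section{Existence and dynamics of the weights}
In this section we prove that (A) and (B) imply Theorem~\ref{T1}(iii).

\subsection{The first block}
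We begin with some deterministic consequences of the two conditions.

\begin{lemma}\label{L1}
Assume {\rm(A)} and {\rm(B)}, and let $T>0$, $R>1$. Then {\rm(B)} holds
uniformly in $t\leq T$, and
$v_t(\lambda n)/v_t(n)\to\lambda^{\e^{-\theta t}}$ uniformly in $t\leq T$ and
$\lambda\in[1/R,R]$. Moreover $\liminf_{u\to\infty}b(u)>0$, the function $b$
varies slowly, and for every $i$,
\begin{equation}\label{Asup}
\lim_{n\to\infty}\int_0^T\d s\int_\p\sup_{1/R\leq\lambda\leq R}
\big(|\pi_i|_{\lambda v_s(n)}-p_i\big)^2\,\d\br=0.
\end{equation}
\end{lemma}

\proof The differential equation gives
\begin{equation}\label{logder}
\frac{\partial\ln v_t(n)}{\partial\ln n}=\frac{b(v_t(n))}{b(n)}.
\end{equation}
Hence $v_t(n)\to\infty$ and $H(\infty)=\infty$. Condition (B) says that
$f=b\circ H^{-1}$ satisfies $f(z-t)/f(z)\to\e^{-\theta t}$ as $z\to\infty$.
The uniform convergence theorem and~\eqref{logder} yield the first two
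claims.

By (A), $\liminf_n\int_0^1b(v_s(n))\d s\geq\int_{F_k}x\,\d\br$, which is
positive for large $k$. Thus $\liminf b>0$. (This is the only use of
$\int x^2\d\br>0$ in this subsection.) For $\lambda>1$ we can therefore write
$n=v_t(\lambda n)$, where $t\leq\ln\lambda/\inf_{u\geq n}b(u)$ is bounded. If
$\theta>0$, then $f\to\infty$ and so $t\to0$. In all cases $\theta t\to0$,
and $b$ varies slowly.

The flow property of $v$ extends (A) to any bounded time interval. For fixed
$\lambda$ and any $g\geq0$, slow variation gives
$$\int_0^Tg(\lambda v_s(n))\d s=(1+o(1))\int_{\lambda v_T(n)}^{\lambda n}g(u)\frac{\d u}{\gamma(u)}
=(1+o(1))\int_0^{T+o(1)}g(v_s(\lambda n))\d s.$$
This proves~\eqref{Asup} without the supremum. On $F_k$, the supremum is
handled by a finite net and the Lipschitz property. Outside $F_k$, bound it
by $(R^2x_{Rv_s(n)}+x)^2$, and let $n\to\infty$ and then $k\to\infty$. \QED

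We now decompose $H(N_t)$. As $\gamma$ is non-decreasing, we have for
$y\geq u_0$
$$\rho(y,\pi):=H(y)-H(\#_{\pi_1}(y))-x_y(\pi)/b(y)\geq0.$$
Summing over the jumps of $N=N(n)$, we get, as long as $N_{t-}\geq u_0$,
\begin{equation}\label{dec}
b(n)\big(H(N_t)-H(n)+t\big)=-I_n(t)-J_n(t),
\end{equation}
where
$$I_n(t)=\int_{(0,t]\times\p}\frac{b(n)}{b(N_{s-})}\,x_{N_{s-}}\,\d\widetilde M,\qquad
J_n(t)=b(n)\int_{(0,t]\times\p}\rho(N_{s-},\pi)\,\d M.$$
We have no control on $\gamma'$, so Taylor's formula does not bound $J_n$.
The next lemma does this through overshoots. It assumes neither (A) nor (B),
and will be used again in Section 4.

\begin{lemma}\label{L2}
Suppose that $b$ varies slowly. Let $m\leq n$ tend to infinity in such a way
that $1/\Lambda\leq b(u)/b(n)\leq\Lambda$ on $[m,n]$. There is a constant $C$
depending only on $\Lambda$ such that, for fixed $k$ and $T$ and large $m$,
\begin{align}
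\E\int_0^\infty V_k(N_s)\ind{N_s\geq m}\d s&\leq C\,Q_k(m,8n),\label{est1}\\
b(n)\,\E\int_{(0,T]\times\{K>k\}}\rho(N_{s-},\pi)\ind{N_{s-}\geq m,\ x_{N_{s-}}\leq1/2}\,\d M
&\leq C\,Q_k(m,8n)+o(1).\label{est2}
\end{align}
\end{lemma}

\proof The supremum of $V_k$ on $[u,2u]$ is at most $16$ times its infimum on
$[2u,4u]$. By~\eqref{Hlocal}, for large $u$,
\begin{equation}\label{window}
\frac1{b(u)}\sup_{[u,2u]}V_k\leq C\,Q_k(2u,4u).
\end{equation}
The mean time spent by $N$ in $[u,2u]$ is at most $2u/\gamma(u)=2/b(u)$.
Summing over $u=2^im\leq n$ gives~\eqref{est1}.

For~\eqref{est2}, write $d(u)=ux_u(\pi)$ and consider a jump from $y\geq m$
to $y'=y-d(y)\geq y/2$. By slow variation,
$$\rho(y,\pi)\leq\frac{x_y}{b(y)}\Big(\frac{\gamma(y)}{\gamma(y')}-1\Big)
\leq\frac{x_y\,(2x_y+o(1))}{b(y)}.$$
Together with~\eqref{est1}, this shows that the jumps for which
$b(y)\leq4\br(F_k)$ contribute at most $CQ_k(m,8n)+o(1)$.

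For the other jumps, let $w$ be the Stieltjes measure of $-1/\gamma$, so that
$\rho(y,\pi)=\int_{y'}^y(z-y')\,w(\d z)$. Their contribution is at most
$b(n)\int\E(O_z)\,w(\d z)$. Here $z$ ranges over the points of $[m/2,n]$ with
$b(z)\geq2\br(F_k)$, and $O_z$ is the sum of $(z-N_s)^+$ over the atoms with
$K>k$ and $N_{s-}\in(z,2z]$.

Fix such a $z$, and let $G(h)$ be the mean time spent by $N$ in $(z,z+h]$.
An atom occurring during that time lowers $N$ by at least $d(z)$, so the sum
of $d(z)\wedge h$ over these atoms is at most $2h$. By compensation,
$$G(h)\int_{K>k}(d(z)\wedge h)\,\d\br\leq2h.$$
Put $\Sigma=\int_{K>k}d(2z)^2\d\br=4z^2V_k(2z)$. We have
$\int_{K>k}d(z)\d\br\geq\gamma(z)/2$ and $d\wedge h\geq d-d^2/(4h)$. The
integral in the last display is therefore at least $\gamma(z)/4$ when
$h\geq\Sigma/\gamma(z)$. As $G$ is non-decreasing,
$G(h)\leq8(h+\Sigma/\gamma(z))/\gamma(z)$ for all $h$. A jump counted in
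$O_z$ must start from $(z,z+d(2z)]$, and overshoots $z$ by at most $d(z)$.
Hence
$$\E(O_z)\leq\int_{K>k}d(z)\,G(d(2z))\,\d\br\leq\frac{16\,\Sigma}{\gamma(z)}
=\frac{64\,zV_k(2z)}{b(z)}.$$
Since $w([u,2u])\leq1/\gamma(u)$, the levels $z\in[u,2u]$ contribute at most
$CQ_k(4u,8u)$, by~\eqref{window}. We conclude by summing over
$u=2^im/2\leq n$. \QED

Under (A), we can define the spectrally negative L\'evy process
$$L(t)=-\int_{(0,t]\times\p}x\,\d\widetilde M+\int_{(0,t]\times\p}\big(\ln(1-x)+x\big)\d M,$$
for which $\ln\E(\e^{qL(1)})=\int(p_1^q-1+q(1-p_1))\,\d\br$.

\begin{proposition}\label{P1}
Under {\rm(A)} and {\rm(B)}, $\ln(N_t(n)/v_t(n))$ converges in probability,
locally uniformly in $t$, to $Y(t)=\int_0^t\e^{-\theta(t-s)}\d L(s)$.
\end{proposition}

\proof Fix $T$ and $R$, and let $\tau$ be the minimum of $T$ and the first
time at which $N_t/v_t(n)\notin[1/R,R]$. Put
$$I(t)=\int_{(0,t]\times\p}\e^{\theta s}x\,\d\widetilde M,\qquad
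J(t)=-\int_{(0,t]\times\p}\e^{\theta s}\big(\ln(1-x)+x\big)\d M,$$
so that $-I(t)-J(t)=\e^{\theta t}Y(t)$. By Lemma~\ref{L1},
$b(n)/b(N_{s-})\to\e^{\theta s}$ uniformly for $s\leq\tau$. Then~\eqref{Asup}
and Doob's inequality give $\sup_{[0,\tau]}|I_n-I|\to0$ in probability.

The same holds for $J_n-J$. Indeed, $M$ has finitely many atoms in
$(0,T]\times F_k$, and each has $x<1$. Their contribution to $J_n-J$ on
$[0,\tau]$ tends to $0$ in probability, by~\eqref{Asup} and~\eqref{Hlocal}.
For the atoms with $K>k$, apply Lemma~\ref{L2} with $m=v_T(n)/R$. As
$H(8n)-H(m)$ is bounded by some $T'$, \eqref{Asup} yields
$$\limsup_{n\to\infty}Q_k(m,8n)\leq T'\int_{K>k}x^2\,\d\br.$$
By~\eqref{est1}, the probability that one of these atoms has
$x_{N_{s-}}>1/2$ at a time $s\leq\tau$ is at most $4CQ_k(m,8n)$. The other
atoms are controlled by~\eqref{est2}. So the contributions of $\{K>k\}$ to
$J_n(\tau)$ and to $J(T)$ are small in probability when $k$ is large.

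Now~\eqref{dec} shows that $b(n)(H(N_t)-H(v_t(n)))-\e^{\theta t}Y(t)\to0$
uniformly on $[0,\tau]$. By~\eqref{Hlocal}, (B) and the monotonicity of $H$,
it follows that $\ln(N_t/v_t(n))-Y(t)\to0$ uniformly on $[0,\tau]$, in
probability. In particular, the probability that $\tau<T$ and
$\sup_{[0,T]}|Y|\leq\ln R-1$ tends to $0$. It remains to let $R\to\infty$.
\QED

\subsection{The other blocks}
\proofof{Theorem~\ref{T1}(iii) and of sufficiency in (ii)} Let
$\zeta_j\in[0,\infty]$ be the first time at which $j$ is the least element of
a block, and $B_j(t)$ that block for $t\geq\zeta_j$. We show by induction on
$j$ that $\#_{B_j(t)}(n)/v_t(n)$ converges in probability to some $W_j(t)$,
uniformly for $\zeta_j\leq t\leq T$. For $j=1$ this is
Proposition~\ref{P1}.

For $j\geq2$ and $\zeta_j\leq T$, we have
$B_j(\zeta_j)=B_l(\zeta_j-)(\pi_i)$ for some $l<j$, some $i\geq2$ and some
atom $(\zeta_j,\pi)$ of $M^{(l)}$. The induction hypothesis, and~\eqref{Asup}
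applied at the atoms of $M^{(l)}$, give
$$\#_{B_j(\zeta_j)}(n)/v_{\zeta_j}(n)\longrightarrow p_i(\pi)W_l(\zeta_j-).$$
The time $\zeta_j$ and the block $B_j(\zeta_j)$ depend only on
$M^{(1)},\ldots,M^{(j-1)}$. We may thus apply Proposition~\ref{P1} to the
flow of $M^{(j)}$ after time $\zeta_j$. With the uniform regular variation of
$v$, this proves the claim, and
\begin{equation}\label{Wj}
W_j(t)=\big(p_i(\pi)W_l(\zeta_j-)\big)^{\e^{-\theta(t-\zeta_j)}}
\exp\Big(\int_{\zeta_j}^t\e^{-\theta(t-s)}\d L^{(j)}(s)\Big),
\end{equation}
where $L^{(j)}$ is built from $M^{(j)}$ as $L$ is from $M$. When
$p_i(\pi)W_l(\zeta_j-)=0$, one compares with the flow started from
$\varepsilon v_{\zeta_j}(n)$ and lets $\varepsilon\to0$. Each non-empty
$\Pi_i(t)$ is one of the $B_j(t)$, so~\eqref{weights} holds with $a_t=v_t$.
Further, $X_1(t)=\e^{Y(t)}$ is positive and non-constant.

We finally identify the law. Since $p_1\neq s_1$ forces $p_1\leq1/2$, the
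constant $c$ is finite, and $\nu$ fulfills~\eqref{second} because
$1-s_1\leq x$. At each split, keep one block with the largest $p_i$ and all
blocks with $p_i>\eta$, and discard the others with their descendants. The
set $D=\{\bs(\pi)\in\mathcal S_\eta\hbox{ or }p_1\neq s_1\}$ has finite mass,
and outside $D$ only the first block is kept. By~\eqref{Wj}, between atoms in
$D$ the logarithms of the kept weights are independent O.U. type processes,
driven by a L\'evy process with exponent
$$q\int_D(1-p_1)\,\d\br+\int_{\p\setminus D}\big(s_1^q-1+q(1-s_1)\big)\d\br.$$
The first integral equals $c+\int_D(1-s_1)\d\br$. An atom of $D$ with
$\bs(\pi)\notin\mathcal S_\eta$ leaves a single kept block, and merely
multiplies the weight by $s_1$. So the kept weights form exactly the
$\eta$-truncated system. Along the ancestral line of a block of positive
weight, only finitely many splits have $p_1\leq1/2$ or lead to a block other
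than the first, and the relevant $p_i$ is positive at each of them. This
block is therefore kept when $\eta$ is small. \QED

\section{Necessity of the conditions}
We now assume that $\Pi$ has weights, and that they are regular or that some
$\ln X_1(t)$ is non-lattice. The idea is that a limit in probability hardly
depends on the atoms of $M$ outside a large set of finite intensity. The
monotonicity of the flow turns this observation into estimates on $\br$.

Call {\it centre} of a real random variable $\xi$ the unique $z$ with
$\E(\arctan(\xi-z))=0$. The centre is monotone, commutes with translations,
and is continuous for convergence in law. Let $A_t(n)$ be the centre of
$\ln N_t(n)$. Changing the weights by deterministic factors, we may take
$a_t(n)=\e^{A_t(n)}$. This function is continuous in each variable,
non-decreasing in $n$ and non-increasing in $t$, and $a_0(n)=n$. We write
$Y(s,t)$ for the limit in probability of $\ln N_{s,t}(n)-A_{t-s}(n)$.

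\subsection{Regular variation and stability}
The first lemma contains Theorem~\ref{T1}(i).

\begin{lemma}\label{L3}
There is $\theta\geq0$ such that each $a_s$ varies regularly with index
$\alpha(s)=\e^{-\theta s}$. Moreover, $a_{t+s}(n)/a_s(a_t(n))$ has a limit in
$(0,\infty)$.
\end{lemma}

\proof By independence of the increments of the flow,
\begin{equation}\label{comp}
A_s(N_t(n))-A_{t+s}(n)\longrightarrow Z:=Y(0,t+s)-Y(t,t+s)\qquad\hbox{in probability.}
\end{equation}
Suppose that $Y(0,t)$ is non-lattice. Put $g(y)=A_s(\e^y)$, and let
$\overline g(h)$ and $\underline g(h)$ be the upper and lower limits of
$g(y+h)-g(y)$ as $y\to\infty$. Call $h$ good if there is $z\in\R$ with
$\overline g(h')\leq z\leq\underline g(h'')$ whenever $h'<h<h''$. The good
numbers form a group, since $\overline g$ is subadditive and
$\underline g(h)=-\overline g(-h)$.

Let $(y_1,z_1)$ and $(y_2,z_2)$ lie in the support of $(Y(0,t),Z)$.
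By~\eqref{comp}, for $\varepsilon>0$ and all large $n$ there are $u_1,u_2$
with
$$|u_i-A_t(n)-y_i|<\varepsilon,\qquad|g(u_i)-A_{t+s}(n)-z_i|<\varepsilon.$$
Every large $y$ has the form $A_t(n)+y_2+\varepsilon$. For
$h'<y_1-y_2-2\varepsilon$, monotonicity then gives
$g(y+h')-g(y)\leq g(u_1)-g(u_2)\leq z_1-z_2+2\varepsilon$. The lower bound is
symmetric, so $y_1-y_2$ is good. Hence the good numbers are dense. The
monotone functions $\overline g$ and $\underline g$ are therefore finite, and
agree outside a countable set. The set where they agree is a group, so it is
$\R$. Thus $a_s$ varies regularly.

In either case, $a_s$ now has an index $\alpha(s)\in[0,1]$. By~\eqref{comp},
$A_{t+s}(n)-A_s(a_t(n))$ converges, so $\alpha(t+s)=\alpha(t)\alpha(s)$, and
$Y(0,t+s)-\alpha(s)Y(0,t)-Y(t,t+s)$ is constant. If $\alpha$ vanished
somewhere, it would vanish on $(0,\infty)$. Each $Y(0,t)$ would then depend
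only on the atoms in $(t-s,t]$ for every $s>0$, and would be constant by the
zero-one law. This is excluded, so $\alpha(s)=\e^{-\theta s}$. \QED

In the rest of this section, $n\to\infty$ along an arbitrary sequence. Given
measurable sets $E_n\subseteq(0,\infty)\times\p$, let $M'$ be obtained from
$M$ by resampling independently its restriction to $E_n$, and let $N'$ be the
flow of $M'$. We say that $E_n$ {\it escapes} if the intensity of
$E_n\cap((0,k]\times F_k)$ tends to $0$ for every $k$.

\begin{lemma}\label{L4}
For $T,\lambda>0$, put
$D_n(t)=\ln N'_t(\lambda n)-\ln N_t(n)-\alpha(t)\ln\lambda$. Then
$\sup_{[0,T]}|D_n|$ is tight, and it tends to $0$ in probability if $E_n$
escapes.
\end{lemma}

\proof By considering first passage times of $|D_n|$, it suffices to prove
the claims for $D_n(\tau)$, where $\tau=\tau_n\leq T$ is any stopping time of
$(M,M')$. Let $M''$ agree with $M'$ up to time $\tau$ and with $M$
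afterwards. It has the law of $M$; call $N''$ its flow. Let $U$ be
independent and uniform on $[T+1,T+2]$. For every $t$, the quantity
$$\omega(t,k)=\sup_{u,u'\geq k}\E\Big(1\wedge\big|\ln N_t(u)-A_t(u)-\ln N_t(u')+A_t(u')\big|\Big)$$
tends to $0$ as $k\to\infty$. So does its integral over $t\in[0,T+2]$.

Define $\Delta_n=\ln N''_U(\lambda n)-\ln N_U(n)-\alpha(U)\ln\lambda$. For a
large integer $k$ and all large $n$, it is close in probability to
$\ln N''_U(k)-\ln N_U(k)$. The latter is bounded by $\ln k$ in absolute
value, and vanishes if $M$ and $M'$ agree on $(0,T+2]\times F_k$. Hence
$\Delta_n$ is tight, and tends to $0$ in probability if $E_n$ escapes.

Next put $m=N_\tau(n)$ and $m'=N'_\tau(\lambda n)$, which tend to infinity.
We have $N_U(n)=N_{\tau,U}(m)$ and $N''_U(\lambda n)=N_{\tau,U}(m')$. Given
the past at time $\tau$, the flow starts afresh and $U-\tau$ has a density
bounded by $1$. Using $\omega$ again, and then Potter's bounds, we get
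\begin{align*}
\ln N''_U(\lambda n)-\ln N_U(n)&=A_{U-\tau}(m')-A_{U-\tau}(m)+o_\P(1)\\
&=\alpha(U-\tau)\ln(m'/m)+o_\P(1)\big(1+|\ln(m'/m)|\big).
\end{align*}
Thus $\alpha(U-\tau)D_n(\tau)=\Delta_n+o_\P(1)(1+|D_n(\tau)|)$, and
$\alpha(U-\tau)\geq\alpha(T+2)>0$. \QED

Take $\lambda=1$ and resample all of $M$. We see that the symmetrizations of
the variables $\ln N_t(n)$ are tight, uniformly in $t\leq T$. Consequently,
\begin{equation}\label{tight}
\hbox{the family }\big(\ln N_t(n)-A_t(n):t\leq T,\ n\geq1\big)\hbox{ is tight.}
\end{equation}

\subsection{The drift}
\begin{lemma}\label{L5}
{\rm(i)} The function $b$ varies slowly and $\liminf b>0$. If $\theta>0$,
then $b\to\infty$.

\noindent{\rm(ii)} We have $V_{k_n}(n)=o(b(n))$ if $k_n\to\infty$, and also
if $k_n=0$ and $b(n)\to\infty$.

\noindent{\rm(iii)} If $\delta\to0$ and $\delta b(n)\to h\in[0,\infty]$, then
$N_\delta(n)/n\to\e^{-h}$ in probability.
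\end{lemma}

\proof (i) Put
$\ell(u,\delta)=1-\E(N_\delta(u))/u=u^{-1}\E\int_0^\delta\gamma(N_s(u))\d s$.
By monotonicity and Markov's inequality, for $0<\varepsilon<1$,
\begin{equation}\label{loss}
\delta(1-\varepsilon)\,b((1-\varepsilon)u)\big(1-\ell(u,\delta)/\varepsilon\big)
\leq\ell(u,\delta)\leq\delta b(u).
\end{equation}
If $b(n)\to0$ along a sequence, then $N_t(n)/n\to1$ and every $X_1(t)$ is
constant, which is excluded. If $\theta>0$, then $\ell(n,\delta)\to1$ for
each $\delta>0$, so $b\to\infty$.

Now take $\delta=h/b(n)$ with $0<h<\varepsilon$. Then $\delta$ is bounded and
$\theta\delta\to0$, so Lemma~\ref{L4} with $E_n=\emptyset$ gives
$\ell(\lambda n,\delta)=\ell(n,\delta)+o(1)\leq h+o(1)$. By~\eqref{loss},
$$\limsup_{n\to\infty}\frac{b((1-\varepsilon)\lambda n)}{b(n)}
\leq\frac1{(1-\varepsilon)(1-h/\varepsilon)}.$$
As $\lambda$, $h$ and $\varepsilon$ are arbitrary,
$\limsup b(\lambda n)/b(n)\leq1$ for every $\lambda>0$. Applying this to
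$\lambda$ and $1/\lambda$ proves slow variation.

(ii) Take $\delta=\varepsilon/(4b(n))$. The sets
$E_n=(0,\delta]\times\{K>k_n\}$ escape. By~\eqref{loss},
$N'_\delta(n)\geq(1-\varepsilon/2)n$ with probability at least $1/2$. The
event that $M$ has an atom in $E_n$ with $x_n>\varepsilon$ is independent of
$M'$, and it forces $N_\delta(n)\leq(1-\varepsilon)n$. By Lemma~\ref{L4}, its
probability tends to $0$; that is, $\br(K>k_n,\,x_n>\varepsilon)=o(b(n))$. We
conclude from $V_k(n)\leq\varepsilon b(n)+\br(K>k,\,x_n>\varepsilon)$.

(iii) The case $h=0$ follows from~\eqref{loss}, and the case $h=\infty$
follows from the others by monotonicity. Otherwise $b(n)\to\infty$. The
martingale part of $N/n$ at time $\delta$ has variance at most
$\delta V_0(n)$, which tends to $0$ by (ii). Since $\gamma(zn)/\gamma(n)\to z$
uniformly in $z\in[0,1]$, Gronwall's lemma gives the claim. \QED

We obtain (B) by exchanging the order of a short and a long time interval.

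\begin{lemma}\label{L6}
Let $T>0$. If $b(n)\to\infty$ and $\delta=1/b(n)$, then uniformly in
$t\leq T$,
\begin{equation}\label{steps}
\frac{b(a_t(n))}{b(n)}\to\alpha(t),\quad
\ln\frac{a_t(n)}{a_{t+\delta}(n)}\to\alpha(t),\quad
\frac{H(a_t(n))-H(a_{t+\delta}(n))}\delta\to1.
\end{equation}
If $b(n)$ is bounded, then $a_T(n)/n$ and $v_T(n)/n$ are bounded away from
$0$. Condition {\rm(B)} holds.
\end{lemma}

\proof Let $b(n)\to\infty$ and $t_n\leq T$. By~\eqref{tight}, we may pass to
a subsequence on which $t_n\to t$, $\ln N_{t_n}(n)-A_{t_n}(n)$ converges in
law to some $\xi$, and $\delta b(a_{t_n}(n))\to h\in[0,\infty]$. We compute
the limit in law of $\ln N_{t_n+\delta}(n)-A_{t_n}(n)$ in two ways. If the
flow runs first for a time $t_n$ and then for a time $\delta$,
Lemma~\ref{L5} gives $\xi-h$. In the opposite order, the starting point is
first multiplied by $\e^{-1}+o_\P(1)$, and then Lemma~\ref{L4} and
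monotonicity give $\xi-\alpha(t)$. So $h=\alpha(t)$, which is the first claim
in~\eqref{steps}. The second follows by taking centres, and the third
from~\eqref{Hlocal}.

Summing the third claim over steps of length $\delta$ gives
\begin{equation}\label{clock}
H(n)-H(a_t(n))\to t\qquad\hbox{locally uniformly in }t.
\end{equation}
Thus $v_t(n)=a_{t+o(1)}(n)$, and (B) holds along our sequence.

If $b(n)\leq\beta$ along the sequence, then $\theta=0$. For $\varepsilon>0$
and large $n$, we have $\gamma(u)\leq2\beta(u+\varepsilon n)$ for all
$u\leq n$. Hence both $v_T(n)$ and $\E(N_T(n))$ are at least
$(\e^{-2\beta T}-\varepsilon)n$. As $N_T(n)\leq n$ and $N_T(n)/a_T(n)$
converges, $a_T(n)/n$ is also bounded away from $0$. In this case (B) follows
from slow variation. Every sequence has a subsequence of one of the two
kinds, so (B) holds. \QED

For a function $g\geq0$, put $g^*(u)=\sup\{g(\lambda u):|\ln\lambda|\leq2\}$.
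When $b(n)\to\infty$, cutting time into steps of length $\delta=1/b(n)$ and
using~\eqref{steps} shows that, for large $n$, all $g$ and all $t\leq T$,
\begin{equation}\label{transfer}
\int_{a_t(n)}^ng(u)\frac{\d u}{\gamma(u)}\leq2\int_0^{t+\delta}g^*(a_s(n))\,\d s.
\end{equation}

\subsection{The dislocations}
The next lemma is the source of the integrability condition~\eqref{second},
and it rules out a Gaussian part.

\begin{lemma}\label{L7}
We have $\lim_{k\to\infty}\limsup_{n\to\infty}Q_k(v_1(n),n)=0$.
\end{lemma}

\proof It is enough to show that $Q_{k_n}(v_1(n),n)\to0$ when $k_n\to\infty$
and $b(n)$ is bounded or tends to infinity. In the bounded case,
$V_{k_n}(v_s(n))\leq CV_{k_n}(n)\to0$ for $s\leq1$, by Lemmas~\ref{L6}
and~\ref{L5}(ii). So let $b(n)\to\infty$. We shall prove the following.

\smallskip\noindent{\it Claim.} Let $t_n\leq2$ be such that
$Q_0(a_{t_n}(n),n)$ is bounded. If $k_n\to\infty$, or if $k_n=0$ and
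$t_n\to0$, then $Q_{k_n}(a_{t_n}(n),n)\to0$.

\smallskip
The claim implies that $Q_0(a_2(n),n)$ is bounded. Otherwise, along a
subsequence, $[a_2(n),n]$ would contain intervals $[m',n']$ with
$Q_0(m',n')=1$ and $H(n')-H(m')\to0$. Then $b(n')\to\infty$
by~\eqref{steps}, and $m'=a_{o(1)}(n')$ by~\eqref{clock}, contradicting the
claim. So the claim applies with $t_n=2$, and the lemma follows since
$a_2(n)\leq v_1(n)$ for large $n$.

To prove the claim, put $T_n=t_n+1/b(n)\leq3$ and resample $M$ on the
escaping sets $E_n=(0,T_n]\times\{K>k_n\}$. By~\eqref{tight} and
Lemma~\ref{L4}, we can choose $\lambda>1$ and $R_0$ such that for large $n$,
\begin{equation}\label{half}
\P\big(\e^2\leq N_s(\lambda n)/a_s(n)\leq R_0\big)\geq1/2\qquad\hbox{for all }s\leq3.
\end{equation}
Start $N$ and $N'$ from $\lambda n$, and write $I,J$ and $I',J'$ for the
corresponding terms in~\eqref{dec}. Put $m=a_{T_n}(n)/R$. We may work on the
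event that $N$ and $N'$ stay above $m$ until time $T_n$, since its
probability is close to $1$ when $R$ is large. On $[m,8\lambda n]$, the
function $b$ is comparable to $b(n)$ by~\eqref{steps}. Further,
$Q_0(m,8\lambda n)$ is bounded: we have enlarged $[a_{t_n}(n),n]$ by bounded
factors only, and $V_0=o(b)$ there by Lemma~\ref{L5}(ii).

By Lemma~\ref{L2}, the following quantities at time $T_n$ are thus tight: the
predictable bracket of $I$, the number of jumps with $x_{N_{s-}}>1/2$, and
the contribution of the other jumps to $J$. The same holds for $N'$. By
Lemma~\ref{L4}, the process
$$Z=b(\lambda n)\big(H(N)-H(N')\big)=-(I-I')-(J-J')$$
tends to $0$ in probability, uniformly on $[0,T_n]$. The jumps of $I-I'$ are
bounded, so the largest jump of $J-J'$ is tight. It follows that the total
variation of $J-J'$ is tight. Now
$$\sum_{s\leq T_n}(\Delta Z_s)^2=Z_{T_n}^2+2\int_0^{T_n}Z_{s-}\,\d(I-I')_s
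+2\int_0^{T_n}Z_{s-}\,\d(J-J')_s.$$
Each term on the right tends to $0$ in probability, the middle one because
its predictable bracket does.

At an atom of $M$ in $E_n$, the process $N'$ does not jump, so that
$|\Delta Z_s|\geq x_{N_{s-}}/C$. Hence the sum of $x_{N_{s-}}^2$ over these
atoms tends to $0$ in probability. Its terms are bounded by $1$, so its
compensator $\int_0^{T_n}V_{k_n}(N_s)\d s$ also tends to $0$ in probability.

On the event in~\eqref{half} we have
$V_{k_n}^*(a_s(n))\leq\e^4R_0^2V_{k_n}(N_s)$. Consider the deterministic
number $G_n=\int_0^{T_n}V_{k_n}^*(a_s(n))\d s$. The part of this integral
over the times at which that event holds lies in $[0,G_n]$ and has mean at
least $G_n/2$. It is thus at least $G_n/4$ with probability at least $1/4$.
Therefore $G_n\to0$, and~\eqref{transfer} proves the claim. \QED

It remains to find the frequencies. We do so by adding one atom to $M$.

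\begin{lemma}\label{L8}
There are measurable functions $p_i:\p\to[0,1]$, with $p_1>0$ a.e., such that
for all $i,k,T,R$,
$$\sup_{1/R\leq\lambda\leq R}\big||\pi_i|_{\lambda a_s(n)}-p_i(\pi)\big|\longrightarrow0
\qquad\hbox{in measure on }(0,T]\times F_k.$$
\end{lemma}

\proof We may assume $\br(F_k)>0$. Pick $(s,\pi)$ independently, according to
the normalized intensity on $(0,T]\times F_k$, and add it to $M$. The law of
the new measure is absolutely continuous with respect to that of $M$, so the
modified fragmentation also fulfills~\eqref{weights}, with a positive first
weight. In particular, $\pi_1$ is a.s. infinite.

Fix $t>T$ and suppose that $\pi_i$ is infinite. At time $t$, the block
containing the least element of $\Pi_1(s)(\pi_i)$ has the counting function
$\widehat N_{s,t}(\#_{\pi_i}(N_s(n)))$. Here $\widehat N_{s,t}$ is a copy of
$N_{s,t}$ which is independent of $N_s$, given $(s,\pi)$. So
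$a_{t-s}(\#_{\pi_i}(N_s(n)))/a_t(n)$ converges in probability, and its limit
is positive for $i=1$. By~\eqref{comp}, $a_{t-s}(N_s(n))/a_t(n)$ has a
positive limit. As $a_{t-s}$ is monotone and varies regularly with positive
index, $|\pi_i|_{N_s(n)}$ converges in probability to some $\varphi_i$, and
$\varphi_1>0$. If $\pi_i$ is finite, this holds with $\varphi_i=0$.

Replace $n$ by $\mu n$ for a fixed $\mu>0$. By the Lipschitz property,
$|\pi_i|_{\lambda a_s(n)}\to\varphi_i$ for $\lambda=\mu^{\alpha(s)}X_1(s)$.
When $\mu$ runs over a suitable finite set, these points form an arbitrarily
fine net of $[1/R,R]$ with probability arbitrarily close to $1$. The
convergence is thus uniform in $\lambda\in[1/R,R]$, in probability. Taking
$\lambda=1$ shows that $\varphi_i$ is a function of $(s,\pi)$ alone, and does
not depend on $T$ or $k$. Finally, for each $h>0$, the last assertion of
Lemma~\ref{L3} gives $\varphi_i(s+h,\pi)=\varphi_i(s,\pi)$ a.e. By Fubini's
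theorem, $\varphi_i$ is a.e. a function of $\pi$. \QED

\proofof{necessity in Theorem~\ref{T1}(ii)} Condition (B) was obtained in
Lemma~\ref{L6}. Lemma~\ref{L8} and bounded convergence imply
$$\int_0^1\d s\int_{F_k}\big(|\pi_i|_{v_s(n)}-p_i\big)^2\d\br\longrightarrow0.$$
Indeed, when $b(n)\to\infty$ we use~\eqref{transfer} with $t=2$, and when
$b(n)$ is bounded, so is $|\ln(v_s(n)/a_s(n))|$. With $x=1-p_1$, Fatou's
lemma then gives
$$\int_{K>k}x^2\,\d\br\leq\liminf_{n\to\infty}Q_k(v_1(n),n).$$
So $\int x^2\d\br<\infty$ by Lemma~\ref{L7}. Since
$||\pi_i|_u-p_i|\leq x_u+x$, the same lemma shows that the set $\{K>k\}$ is
negligible in (A) as $k\to\infty$.

Finally, suppose that $x=0$ a.e. We know that $\liminf b>0$, so the proofs of
Lemma~\ref{L1} and Proposition~\ref{P1} still apply. They show that every
$X_1(t)$ is constant, which is excluded. Thus (A) holds. \QED

\proofof{Corollary~\ref{C1}} If (B) holds with $\theta>0$, then
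$f=b\circ H^{-1}$ is the derivative of $\ln H^{-1}$ at large arguments, and
$f(\ln\cdot)$ varies regularly with index $\theta$. Karamata's theorem gives
$b(n)\sim\theta\ln n$. Conversely, this estimate implies
$\ln v_t(n)\sim\e^{-\theta t}\ln n$, and hence (B). In that case, for a
locally bounded $g\geq0$ and $G(n)=\int_1^ng(u)\d u/u$, the integral
$\int_0^1g(v_s(n))\d s$ is comparable to $(G(n)-G(v_1(n)))/\ln n$. By summing
a geometric series, the latter tends to $0$ if and only if $G(n)=o(\ln n)$.
Apply this to $g(u)=\int(|\pi_i|_u-p_i)^2\d\br$. \QED

\section{Growth-fragmentations as processes of weights}
We now show that all the growth-fragmentations allowed by Theorem~\ref{T1} do
occur, with a normalization which does not depend on $\nu$.

\begin{theorem}\label{T2}
Let $\theta\geq0$, and let $\nu\neq0$ be a measure on
$\{\bs\in\mathcal S:0<s_1<1\}$ which fulfills~\eqref{second}. Put
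$$a_t(n)=n^{\e^{-\theta t}}\ \hbox{ if }\theta>0,\qquad
a_t(n)=n\,\e^{-t\sqrt{\ln n}+t^2/4}\ \hbox{ if }\theta=0.$$
There is a splitting measure for which, almost surely, the
limits~\eqref{weights} exist for all $t\geq0$ and $i\in\N$, and the ranked
weights form the O.U. type growth-fragmentation with characteristics
$(0,0,\nu,\theta)$.
\end{theorem}

Any other value of $c$ is obtained by multiplying $a_t(n)$ by
$\exp(-c\int_0^t\e^{-\theta s}\d s)$. For $\theta=0$, some correction to
$a_t(n)=n$ is unavoidable when~\eqref{first} fails. Indeed, if $\Pi$ has
weights with $a_t(n)=n$, then $\int_0^1b(v_s(n))\d s=\ln(n/v_1(n))$ is
bounded by Theorem~\ref{T1}, and (A) gives $\int(1-p_1)\d\br<\infty$. So
positive frequencies force~\eqref{first} even without exchangeability.

The proof relies on a criterion for almost sure convergence.

\begin{proposition}\label{P2}
Suppose that {\rm(B)} holds, that $b$ is non-decreasing, and that
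$\br(n\notin\pi_1)=O(b(n))$. Suppose that the limits $p_i=\lim_u|\pi_i|_u$
exist $\br$-a.e., with $p_1>0$ and $0<\int x^2\d\br<\infty$, and that
\begin{equation}\label{C}
\sum_{j\geq0}\int_\p\sup_{2^j\leq u\leq2^{j+1}}\big(x_u-x\ind{K\leq u}\big)^2\d\br<\infty.
\end{equation}
Then {\rm(A)} holds and, almost surely, $\#_{B_j(t)}(n)/v_t(n)\to W_j(t)$
locally uniformly in $t\geq\zeta_j$, for every $j$.
\end{proposition}

\proof By~\eqref{C}, $\sup_ux_u\in L^2(\br)$, so (A) follows by dominated
convergence. We return to the proof of Proposition~\ref{P1} and its stopping
time $\tau$, and first let $n$ run through $n_l=\e^{hl}$, for a fixed $h>0$.
Let $S_n(t)$, $S_n^0(t)$ and $S(t)$ be the integrals against $\widetilde M$
over $(0,t]\times\p$ of $x_{N_{s-}}$, $x\ind{K\leq v_s(n)}$ and $x$,
respectively.

The differences $S^0_{n_{l+1}}-S^0_{n_l}$ are independent and centred. Thus
$\sup_{[0,T]}|S-S^0_{n_l}|$ is a backward submartingale in $l$. It tends to
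$0$ in $L^2$, and hence a.s. Next, for $s\leq\tau$ and with $v=v_s(n)$, the
square of the integrand of $S_n-S_n^0$ is at most
$$2\sup_{v/R\leq u\leq Rv}\big(x_u-x\ind{K\leq u}\big)^2+2x^2\ind{v/R\leq K\leq Rv}.$$
By~\eqref{logder}, for large $l$ the points $\ln v_s(n_l)$ are at least
$h\e^{-\theta T}/2$ apart. So the $\br$-integrals of these bounds have a sum
over $l$ which is bounded uniformly in $s\leq T$. Doob's inequality and the
Borel-Cantelli lemma now give $\sup_{[0,\tau]}|S_n-S|\to0$ a.s.

The function $g_n(s)=b(n)/b(N_{s-})$ is non-decreasing and converges to
$\e^{\theta s}$ uniformly on $[0,\tau]$. We have
$$I_n(t)-I(t)=\int_0^tg_n\,\d(S_n-S)+\int_0^t\big(g_n(s)-\e^{\theta s}\big)\d S(s).$$
By integration by parts, both integrals are bounded by a constant times the
supremum norm of the integrator. So the first tends to $0$ a.s., uniformly on
$[0,\tau]$. The second does too, as one sees by approximating the path of $S$
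uniformly by step functions.

Since $\gamma'=O(b)$, we have $\rho(y,\pi)\leq Cx_y^2/b(y)$ when $x_y\leq1/2$
and $y$ is large. The sum of $\sup_ux_u^2$ over the atoms in $(0,T]$ is a.s.
finite, and the contribution of each single atom to $J_n-J$ tends to $0$
by~\eqref{Hlocal}. Dominated convergence yields
$\sup_{[0,\tau]}|J_n-J|\to0$ a.s.

As before, we conclude that $N_t(n_l)/v_t(n_l)\to\e^{Y(t)}$ a.s., uniformly
on $[0,T]$. Now $N_t(n)$ is monotone in $n$, and
$v_t(n_{l+1})\leq\e^hv_t(n_l)$ by~\eqref{logder}. Letting $h\to0$ through the
rationals gives convergence along all $n$. The induction leading
to~\eqref{Wj} then holds almost surely. \QED

\proofof{Theorem~\ref{T2}} We let small dislocations act only on very large
integers, and then adjust $\gamma$ by removing single integers. Put
$\beta(u)=\theta\ln u$ if $\theta>0$, and $\beta(u)=\sqrt{\ln u}$ if
$\theta=0$. Given $\bs$, write $x=1-s_1$, and let $k=k(\bs)$ be the least
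integer such that
$$k\geq1/x\qquad\hbox{and}\qquad\nu(\{\bs':1-s'_1\geq x\})\leq\beta(k).$$
Note that $\nu(k(\bs)\leq j)\leq\beta(j)$ for every $j$.

Let $D\subset\N$ be the set with $\#_D(j)=\lfloor x(j-k)^+\rfloor$ at all
integers $j$. Take $\pi_1=\N\setminus D$. Give the elements of $D$
independent colours, colour $i\geq2$ having probability $s_i/x$. The colour
classes are the other blocks of $\pi$, and uncoloured elements are
singletons. Then $\pi$ has ranked frequencies $\bs$, with $p_1=s_1$, and
$k<K(\pi)\leq2k$. Let $\br_0$ be the law of $\pi$ integrated against
$\nu(\d\bs)$. For $j\geq2$,
$$\br_0(j\notin\pi_1)\leq\br_0(F_j)\leq\beta(j)\leq c_j:=j\beta(j)-(j-1)\beta(j-1).$$
With $e_j$ the partition into $\N\setminus\{j\}$ and $\{j\}$, we can
therefore define a splitting measure by
$$\br=\br_0+\sum_{j\geq2}\big(c_j-\br_0(j\notin\pi_1)\big)\delta_{e_j}.$$

For this measure, $b=\beta$ at the integers. As $b$ is monotone between
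consecutive integers, it is non-decreasing and $b(u)=\beta(u)+O(1/u)$.
Solving $\partial_t\ln v_t=-b(v_t)$ gives $v_t(n)\sim a_t(n)$, locally
uniformly in $t$, and (B) follows. Also $\br(j\notin\pi_1)=c_j=O(\beta(j))$.

It remains to check~\eqref{C}. Under $\br_0$ we have
$0\leq xu-\#_D(u)\leq xk+1\leq2xk$, whence
$$\big|x_u-x\ind{K\leq u}\big|\leq2x\,(k/u)\ind{u\geq k}.$$
So $\br_0$ contributes at most $C\int(1-s_1)^2\d\nu$ to~\eqref{C}. For $e_j$
we have $x=0$ and $x_u\leq u^{-1}\ind{u>j-1}$, so these partitions contribute
at most $C\sum_jc_j/j^2<\infty$. Proposition~\ref{P2} applies. In
Theorem~\ref{T1}(iii), the dislocation measure is $\nu$, and $c=0$ because
$p_1=s_1$. \QED

\noindent{\bf Example.} Let $(w_k)_{k\geq2}$ be bounded, non-negative and not
identically zero. Destroy the infinite recursive tree by detaching a vertex
from its parent at rate $w_k$ when it is the $k$-th smallest vertex of its
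cluster. As in Section 2 of~\cite{BB}, the splitting property of recursive
trees gives $\br=\sum_kw_k{\bf q}_k$, where ${\bf q}_k$ is the law of the
partition generated by a P\'olya urn with black balls $1,\ldots,k-1$ and a
red ball $k$. Under ${\bf q}_k$, $(x_n)_{n\geq k}$ is a martingale started
from $1/k$, with $\E(x^2)\leq2/k^2$ and $\E((x_n-x)^2)\leq1/(kn)$. Hence
$b(n)=\sum_{k\leq n}w_k/k$, and Doob's inequality yields~\eqref{C}.

So regular weights exist if and only if (B) holds, and they then exist a.s.
at all times. If $w$ has logarithmic mean $\theta>0$, they are of O.U. type
with index $\theta$; the case $w\equiv1$ is that of~\cite{BB}. If $w$ is the
indicator function of the primes, then $b(n)\sim\ln\ln n$, and the weights
form a compensated fragmentation for which~\eqref{first} fails.

\medskip
\noindent{\bf Concluding remark.} Theorems~\ref{T1} and~\ref{T2} show that,
up to deterministic factors, the regular weights of fragmentations of $\N$
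are exactly the O.U. type growth-fragmentations with $\sigma=0$,
$\theta\geq0$, $\nu\neq0$ and no killing. The absence of killing is built
into our definition of weights, and we have not studied normalizations
without regular variation in the lattice case. The absence of a Gaussian part
comes from Lemma~\ref{L4}, which uses convergence in probability; we make no
claim about limits which exist only in law.

\end{document}
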